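# A Double ∞-Category of 2-Segal Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Gödicke, the ∞-categories of algebras and of bimodules in an ∞-category of spans $\mathrm{Span}(\mathcal C)$ are described by 2-Segal objects. We extend these two equivalences to an equivalence of double ∞-categories whenever $\mathcal C$ is an ∞-topos. In particular, birelative 2-Segal objects can be composed, and we give a simplicial formula for their composite. Among finitely complete ∞-categories with disjoint and universal countable coproducts, we determine exactly those for which this composition exists. Finally, we construct a Cauchy completion of 2-Segal objects and identify Morita equivalences with equivalences of Cauchy completions.

## 1 Introduction

The 2-Segal spaces of Dyckerhoff and Kapranov [DK], which are the decomposition spaces of Gálvez-Carrillo, Kock and Tonks [GKT], are simplicial spaces $X$ that make the span $X_1\times X_1\leftarrow X_2\to X_1$ a coherently associative multiplication. They are a common source of Hall, Hecke and incidence algebras. For an ∞-category $\mathcal C$ with finite limits, Stern [Ste] proved that every algebra in $\mathrm{Span}(\mathcal C)$ comes from a unique 2-Segal object. Gödicke [Gö, Thms. 1.1, 1.2] determined the morphisms and obtained equivalences of ∞-categories
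$$\mathrm{2Seg}^{\leftrightarrow}(\mathcal C)\simeq\mathrm{Alg}(\mathrm{Span}(\mathcal C)),\qquad \mathrm{Bi2Seg}^{\leftrightarrow}(\mathcal C)\simeq\mathrm{BMod}(\mathrm{Span}(\mathcal C)).$$
The simplicial conditions for modules go back to [Wa1, Yo, Ca]; see also [KM]. More recently, functors into higher categories of spans were described in [GHS].

Algebras and bimodules form degrees 0 and 1 of the Morita double ∞-category [Ha], whose higher degrees record the composition of bimodules. Its construction requires relative tensor products. In $\mathrm{Span}(\mathcal C)$ these are colimits of diagrams that do not come from $\mathcal C$. To our knowledge, no composition of birelative 2-Segal objects has been constructed, even for spaces.

We call $\mathcal C$ *admissible* if it is locally Cartesian closed and every diagram indexed by a countable category has a limit and a van Kampen colimit. Every ∞-topos is admissible [HTT, Thm. 6.1.3.9]. The simplicial notions in our main result are defined in Section 2.

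**Theorem 1.1.** *Let $\mathcal C$ be an ∞-category with finite limits.*

1. *There are equivalences $\mathrm{2Seg}^{\leftrightarrow}_{[n]}(\mathcal C)\simeq\mathrm{Alg}_{[n]}(\mathrm{Span}(\mathcal C))$, natural in $[n]\in\Delta$.*
2. *If $\mathcal C$ is admissible, then $\mathrm{Span}(\mathcal C)$ has relative tensor products, and (1) restricts to an equivalence of double ∞-categories*
$$\mathrm{2Seg}^{\mathrm{comp}}_\bullet(\mathcal C)\simeq\mathrm{Mor}_\bullet(\mathrm{Span}(\mathcal C))$$
*between the composite 2-Segal objects and the Morita double ∞-category. The tensor product of two relative 2-Segal objects is the geometric realization of their terminal matching.*

In degrees 0 and 1 we recover the two theorems of Gödicke. Our proof of (1) follows the localization strategy of [Ste, Gö] without using their results. The main point is (2), and its hypothesis is sharp in the following sense.

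**Theorem 1.2.** *Let $\mathcal C$ have finite limits, and countable coproducts that are disjoint and universal. The following are equivalent:*

1. *$\mathcal C$ is admissible.*
2. *$\mathrm{Span}(\mathcal C)$ has relative tensor products.*
3. *$\mathrm{2Seg}^{\leftrightarrow}(\mathcal C)$ has pullbacks.*

Thus bimodules can be composed in spans of spaces, but not always in spans of sets or of $n$-truncated spaces, $n\ge0$. The proofs build on two ideas from bicategories of spans: van Kampen colimits are bicolimits of spans [HS], and dependent products give bipullbacks of spans [Str].

Once bimodules can be composed, one can ask which of them are invertible. The answer has the same form as in the Morita theory of categories [BD].

**Theorem 1.3.** *Let $\mathcal C$ be an ∞-topos. There is an explicit localization $X\mapsto\widehat X$ of the ∞-category of 2-Segal objects and simplicial maps with the following property. For all $X$ and $Y$, the space of invertible $(X,Y)$-bimodules in $\mathrm{Span}(\mathcal C)$ is equivalent to the space of equivalences of simplicial objects $\widehat X\simeq\widehat Y$.*

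### 1.1 Outline

Section 2 introduces the simplicial conditions and computes examples. Section 3 proves Theorem 1.1(1). Section 4 constructs relative tensor products and proves Theorems 1.1(2) and 1.2. Section 5 proves Theorem 1.3. Two technical arguments are deferred to Appendix A.

## 2 2-Segal Conditions

From now on $\mathcal C$ has finite limits. A map in $\Delta$ is *active* if it preserves endpoints and *inert* if it is the inclusion of an interval. We enlarge the universe where necessary.

### 2.1 2-Segal Objects over a Category

Let $K$ be a category and $\Delta_{/K}$ its category of simplices $\sigma:[n]\to K$. We also write simplices as words, with $1^m$ denoting $m$ repetitions of the letter $1$.

**Definition 2.1.** A functor $X:\Delta_{/K}^{\mathrm{op}}\to\mathcal C$ is a *2-Segal object over $K$* if for all $\sigma$ and $0\le i<j\le n$ the map
$$X_\sigma\to X_{\sigma|\{0,\dots,i,j,\dots,n\}}\times_{X_{\sigma|\{i,j\}}}X_{\sigma|[i,j]}$$
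is an equivalence. A morphism $M\to X$ is *active equifibered* if its naturality squares at active maps are Cartesian. It is *relative Segal* if each $M_\sigma\to X_\sigma$ is the base change of $\prod_{i=1}^nM_{\sigma|\{i-1,i\}}\to\prod_{i=1}^nX_{\sigma|\{i-1,i\}}$.

A *2-Segal span* is a span $X\leftarrow M\to Y$ of 2-Segal objects with active equifibered left leg and relative Segal right leg. Both classes are stable under composition and base change. So these spans form a subcategory $\mathrm{2Seg}^{\leftrightarrow}_K(\mathcal C)$ of $\mathrm{Span}(\mathrm{Fun}(\Delta_{/K}^{\mathrm{op}},\mathcal C))$. For $K=[0]$ and $K=[1]$ these are the ∞-categories of [Gö].

**Lemma 2.2.** *A functor $X$ is 2-Segal if and only if, for all $\sigma:[n]\to K$ and all active $u:[m]\to[n]$, the map $X_\sigma\to X_{\sigma u}$ is the base change of*
$$\prod_{j=1}^mX_{\sigma|[u(j-1),u(j)]}\to\prod_{j=1}^mX_{\sigma u|\{j-1,j\}}.$$

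*Proof.* By the Yoneda lemma we may assume that $X$ takes values in spaces. The nerve of $K$ satisfies both conditions. Hence $X$ satisfies either one exactly when the simplicial space $[n]\mapsto\coprod_\sigma X_\sigma$ does, and we may take $K=[0]$.

The 2-Segal condition is the case in which $u$ subdivides a single edge. Conversely, a 2-Segal space is unital [FGKPW], so it sends pushouts of active maps along inert maps to pullbacks [GKT, Sect. 3]. This gives the condition when $u$ changes a single edge. The general case follows by pasting. ∎

### 2.2 Matchings

A simplicial map $S\to P$ is a *right fibration* if $S_n\simeq P_n\times_{P_{\{n\}}}S_{\{n\}}$ for all $n$. It is a *left fibration* if the same holds for the vertex $0$. A *relative 2-Segal object* is an active equifibered map $P\to B$ from a Segal object to a 2-Segal object. It encodes a module over $B$ with underlying object $P_0$.

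**Definition 2.3.** Let $P\to B\leftarrow Q$ be relative 2-Segal objects, regarded as a right and a left module. A *matching* is a simplicial map $S\to P\times_BQ$ such that $S\to P$ is a right fibration and $S\to Q$ is a left fibration. We write $\mathrm{Match}(P,Q)$ for the full subcategory of $\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal C)_{/P\times_BQ}$ that they span.

A 2-Segal object $X$ over $[2]$ determines simplicial objects
$$B_n=X_{1^{n+1}},\qquad P_n=X_{01^{n+1}},\qquad Q_n=X_{1^{n+1}2},\qquad W_n=X_{01^{n+1}2}.\tag{2.1}$$
By Definition 2.1 and Lemma 2.2, $P$ and $Q$ are relative 2-Segal over $B$, and $W$ is a matching.

**Definition 2.4.** We call $X$ *composite* if $W$ is terminal in $\mathrm{Match}(P,Q)$ and $|W|\to X_{02}$ is an equivalence. A 2-Segal object over $[n]$ is *composite* if its restrictions along all injections $[2]\to[n]$ are. These objects span the full subcategory $\mathrm{2Seg}^{\mathrm{comp}}_n(\mathcal C)\subset\mathrm{2Seg}^{\leftrightarrow}_{[n]}(\mathcal C)$.

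We illustrate the formula of Theorem 1.1 in spaces.

**Example 2.5.** If $P\to B$ is a left fibration and $Q\to B$ is a right fibration, then $P\times_BQ$ is itself a matching, hence terminal. When $B$ is an ∞-category, the tensor product is therefore the usual coend.

**Example 2.6.** Let $B$ be the Waldhausen construction of the torsion sheaves on a smooth curve. Let $Q_n$ be the groupoid of chains $F_0\twoheadrightarrow\dots\twoheadrightarrow F_n$ of coherent sheaves with torsion kernels, and let $P=*$ lie over the zero sheaf. A right fibration over $P$ is constant. A constant object is a left fibration over $Q$ exactly when it lies over sheaves without nonzero torsion subsheaves. So the tensor product is the groupoid of vector bundles.

**Example 2.7.** Let $B=Q$ be the nerve of the monoid $\mathbb N$. Let $P$ be the nerve of the free monoid on two letters, mapped to $B$ by word length. A matching amounts to a space $S_0$ with an equivalence $S_0\sqcup S_0\to S_0$. The terminal one is $\{0,1\}^{\mathbb N}$, and the tensor product is the mapping torus of the shift. It has uncountably many components, some of them circles, although both modules have a point as underlying object.

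## 3 Modules in Span Categories

We first fix models for spans and for the Morita double ∞-category. We then prove Theorem 1.1(1).

### 3.1 Preliminaries

The objects of the twisted arrow category $\mathrm{Tw}(I)$ are the arrows of $I$, and a morphism $\alpha\to\alpha'$ is a factorization $\alpha=b\alpha'a$. It is *forward* if $b$ is invertible and *backward* if $a$ is invertible. The four arrows $b\alpha'a$, $b\alpha'$, $\alpha'a$, $\alpha'$ form a *basic square*.

Let $\mathcal D$ be an adequate triple, with classes of forward and backward morphisms. By [HHLN, Thm. A], functors $I\to\mathrm{Span}(\mathcal D)$ correspond naturally to functors $\mathrm{Tw}(I)\to\mathcal D$ that preserve both classes and send basic squares to pullbacks. By pasting, it suffices to test the basic squares with $\alpha'=\mathrm{id}$.

Let $\Delta^{\mathrm{el}}$ have objects $([k],i)$ with $1\le i\le k$. Its morphisms $([k],i)\to([k'],j)$ are the maps $v$ in $\Delta$ with $v(i-1)<j\le v(i)$. The Cartesian monoidal structure is the Cartesian fibration $\mathcal C^\times\to\Delta$ for which functors $I\to\mathcal C^\times$ over $\Delta$ are functors $I\times_\Delta\Delta^{\mathrm{el}}\to\mathcal C$; compare [HA, Sect. 2.4.3].

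Declare all morphisms of $\mathcal C^\times$ backward and the fiberwise ones forward. Then $\mathrm{Span}(\mathcal C^\times)\to\Delta^{\mathrm{op}}$ is the coCartesian fibration classified by $[k]\mapsto\mathrm{Span}(\mathcal C^k)$ [HHLN, Sect. 3]. A span is coCartesian when its backward leg is Cartesian and its forward leg is invertible. This is the usual monoidal structure on $\mathrm{Span}(\mathcal C)$. Since all objects are self-dual, the tensor product preserves all colimits that exist. Also $\mathrm{Span}(\mathcal C)\simeq\mathrm{Span}(\mathcal C)^{\mathrm{op}}$.

For a monoidal ∞-category $\mathcal V^\otimes\to\Delta^{\mathrm{op}}$, let $\mathrm{Alg}_K(\mathcal V)$ be the ∞-category of functors $\Delta_{/K}^{\mathrm{op}}\to\mathcal V^\otimes$ over $\Delta^{\mathrm{op}}$ that send inert maps to coCartesian maps.

**Theorem 3.1** ([Ha, Sect. 4]). *Suppose that $\mathcal V$ has geometric realizations, preserved by $\otimes$ in each variable. Restriction from $\mathrm{Alg}_{[n]}(\mathcal V)$ to algebras on the simplices satisfying $\sigma(i+1)\le\sigma(i)+1$ has a fully faithful left adjoint. The essential images $\mathrm{Mor}_n(\mathcal V)$ form a Segal object in ∞-categories. An object $A\in\mathrm{Alg}_{[2]}(\mathcal V)$ lies in $\mathrm{Mor}_2(\mathcal V)$ exactly when it exhibits $A_{02}$ as the colimit of the bar construction $A_{01}\otimes A_{11}^{\otimes\bullet}\otimes A_{12}$.*

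It follows that $A$ lies in $\mathrm{Mor}_n(\mathcal V)$ if and only if all its restrictions along injections $[2]\to[n]$ lie in $\mathrm{Mor}_2(\mathcal V)$. Indeed, if they do, the counit is an equivalence on each $A_{ij}$ by induction on $j-i$.

### 3.2 Characterization of $K$-Algebras

Put $\Theta_K=\mathrm{Tw}(\Delta_{/K}^{\mathrm{op}})\times_\Delta\Delta^{\mathrm{el}}$, formed using the target functor. An object is a triple $(\sigma,f,i)$ with $\sigma:[n]\to K$, $f:[k]\to[n]$ and $1\le i\le k$. A morphism to $(\sigma',f',i')$ is a pair $u:[n']\to[n]$, $v:[k]\to[k']$ with
$$\sigma'=\sigma u,\qquad f=uf'v,\qquad v(i-1)<i'\le v(i).$$
Define $\mathcal L:\Theta_K\to\Delta_{/K}^{\mathrm{op}}$ by $(\sigma,f,i)\mapsto\sigma|[f(i-1),f(i)]$ on objects and by restriction of $u$ on morphisms. It inverts the morphisms

- (E1) $(\sigma,fv,i)\to(\sigma,f,v(i))$ with $v$ inert,
- (E2) $(\sigma,uf,i)\to(\sigma u,f,i)$ with $u$ inert.

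The following is proved in Appendix A.1.

**Proposition 3.2.** *Restriction along $\mathcal L$ identifies $\mathrm{Fun}(\Delta_{/K}^{\mathrm{op}},\mathcal C)$ with the full subcategory of functors $\Theta_K\to\mathcal C$ that invert (E1) and (E2).*

*Proof of Theorem 1.1(1).* We treat any category $K$. An $m$-simplex of $\mathrm{Alg}_K(\mathrm{Span}(\mathcal C))$ is a family of functors $F^t:\Theta_K\to\mathcal C$, functorial in $t\in\mathrm{Tw}([m])$, that satisfies the conditions below. The first four arise because a basic square in a product is pasted from squares in which each direction lies in one factor. Products run over $v(i-1)<j\le v(i)$.

- (a) The functor $t\mapsto F^t$ sends basic squares to pullbacks.
- (b) $F^t(\sigma,uv,i)\simeq F^t(\sigma u,v,i)\times_{\prod F^t(\sigma u,\mathrm{id},j)}\prod F^t(\sigma,u,j)$.
- (c) For backward $t\to t'$, we have $F^t(\sigma,uf,i)\simeq F^{t'}(\sigma,uf,i)\times_{F^{t'}(\sigma u,f,i)}F^t(\sigma u,f,i)$.
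- (d) For forward $t\to t'$, we have $F^t(\sigma,fv,i)\simeq F^{t'}(\sigma,fv,i)\times_{\prod F^{t'}(\sigma,f,j)}\prod F^t(\sigma,f,j)$.
- (e) If $t$ is an identity arrow and $f$ is inert, both maps $F^t(\sigma,\mathrm{id},f(i))\leftarrow F^t(\sigma,f,i)\to F^t(\sigma f,\mathrm{id},i)$ are equivalences.

Every $t$ has a forward and a backward morphism to an identity arrow. By (d) and (c) respectively, the two maps in (e) are therefore equivalences for all $t$. Condition (b) then exhibits the images of (E1) and (E2) as base changes of equivalences. Conversely, inverting (E1) and (E2) implies (e). By Proposition 3.2 we may thus replace (e) by the requirement that $F^t=X^t\circ\mathcal L$ for a family $X^t:\Delta_{/K}^{\mathrm{op}}\to\mathcal C$, which is then unique.

Now (b) is the condition of Lemma 2.2 for $X^t$, and (c) says that $X^t\to X^{t'}$ is active equifibered. For $f=\mathrm{id}$, condition (d) says that $X^t\to X^{t'}$ is relative Segal, and this case implies the general one by pasting. Together with (a), these conditions describe the $m$-simplices of $\mathrm{2Seg}^{\leftrightarrow}_K(\mathcal C)$. The identification is natural in $[m]$ and $K$, because $\mathcal L$ is natural in $K$. ∎

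## 4 Relative Tensor Products in Span Categories

We describe cocones in $\mathrm{Span}(\mathcal C)$ and apply the description to bar constructions.

### 4.1 Cocones of Spans

For $T:I\to\mathcal C$, let $\mathrm{Cart}_{/T}$ be the ∞-category of Cartesian natural transformations into $T$. A cocone $T\to L$ is a *universal colimit* if base change $\mathcal C_{/L}\to\mathrm{Cart}_{/T}$ is fully faithful. Equivalently, every $T\times_LZ\to Z$ is a colimit. It is a *van Kampen colimit* if base change is an equivalence.

Let $I$ be a category and let $D:I\to\mathrm{Span}(\mathcal C)$ correspond to $\widetilde D:\mathrm{Tw}(I)\to\mathcal C$. Write $D_i\leftarrow D_\alpha\to D_j$ for the image of $\alpha:i\to j$, and $s:\mathrm{Tw}(I)\to I$ for the source functor.

**Definition 4.1.** A *descent datum* for $D$ is a functor $S:I\to\mathcal C$ with a transformation $S\circ s\to\widetilde D$ such that all maps $S_i\to D_\alpha\times_{D_j}S_j$ are equivalences. Descent data span a full subcategory $\mathrm{Desc}(D)$ of the comma ∞-category of all pairs $(S,\ S\circ s\to\widetilde D)$.

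By pasting, $\mathrm{Desc}(D)_{/T}\simeq\mathrm{Cart}_{/T}$. If $D$ comes from a diagram in $\mathcal C$, then $\widetilde D=D\circ s$ and $\mathrm{Desc}(D)\simeq\mathrm{Cart}_{/D}$.

**Lemma 4.2.** *A cocone on $D$ with vertex $L$ is the same as a descent datum $T$ with a cocone $T\to L$ in $\mathcal C$. It is a colimit in $\mathrm{Span}(\mathcal C)$ if and only if $T\to L$ is a universal colimit and the functor*
$$\Phi:\mathcal C_{/L}\to\mathrm{Desc}(D),\qquad Z\mapsto T\times_LZ,$$
*is an equivalence on maximal subgroupoids.*

*Proof.* The category $\mathrm{Tw}(I^\triangleright)$ is the union of the mapping cylinder of $s$ and the cone $I^\triangleright$. They meet in the copy of $I$ formed by the arrows $i\to\infty$. The basic squares of the composable pairs $i\to j\to\infty$ give the condition of Definition 4.1. This proves the first claim.

The same description for $I\star[1]$ shows that composing with a span $L\leftarrow Z\to Y$ gives the cocone $\Phi(Z)\to Y$. So the map from $\mathrm{Map}_{\mathrm{Span}(\mathcal C)}(L,Y)$ to the space of cocones with vertex $Y$ lies over $\Phi^\simeq$, and equals $\Phi^\simeq$ for $Y=*$. On the fiber over $Z$, it is the map from $\mathrm{Map}_{\mathcal C}(Z,Y)$ to the space of cocones $\Phi(Z)\to Y$. The second claim follows. ∎

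**Proposition 4.3.** *Let $\mathcal C$ be admissible and $I$ countable, or let $\mathcal C$ be an ∞-topos and $I$ small. Then $\mathrm{Desc}(D)$ has a terminal object $T$, and the colimit cocone of $T$ in $\mathcal C$ defines a colimit of $D$.*

*Proof.* The comma ∞-category of Definition 4.1 is $\mathcal K=\mathrm{Fun}(I,\mathcal C)_{/s_*\widetilde D}$. The functors $S\mapsto S_i$ and $S\mapsto D_\alpha\times_{D_j}S_j$ on $\mathcal K$ are composed of evaluation, postcomposition and base change. So they have right adjoints and preserve limits of towers. Since $\mathcal K$ has the required limits, the same holds for
$$H:\mathcal K\to\mathrm{Fun}\big([1],\textstyle\prod_\alpha\mathcal C\big),\qquad S\mapsto(S_i\to D_\alpha\times_{D_j}S_j)_\alpha .$$
Lemma A.1 provides $T$. Its colimit $L$ is van Kampen, so $\mathcal C_{/L}\simeq\mathrm{Cart}_{/T}\simeq\mathrm{Desc}(D)$. Now apply Lemma 4.2. ∎

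**Corollary 4.4.** *For an ∞-topos $\mathcal C$, the ∞-category $\mathrm{2Seg}^{\leftrightarrow}(\mathcal C)$ has all small limits and colimits.*

*Proof.* The ∞-category $\mathrm{Span}(\mathcal C)$ has small colimits, preserved by the tensor product, and by self-duality it has small limits. Its algebras inherit both [HA, Sects. 3.2.2, 3.2.3]. ∎

### 4.2 The Bar Construction

Let $X$ be 2-Segal over $[2]$, with $B,P,Q,W$ as in (2.1). Label the vertices of $01^{n+1}2$ by $-\infty,0,\dots,n,\infty$. A map $f:[k]\to[n]$ cuts this set into the $k+2$ intervals $[-\infty,f(0)],\ [f(0),f(1)],\dots,[f(k),\infty]$. The tensor product of spans is induced by the product of $\mathcal C$. By the definition of $\mathcal L$, the bar construction $D:\Delta^{\mathrm{op}}\to\mathrm{Span}(\mathcal C)$ is therefore given by
$$\widetilde D(f)=P_{[0,f(0)]}\times B_{[f(0),f(1)]}\times\dots\times B_{[f(k-1),f(k)]}\times Q_{[f(k),n]}.$$
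The case $k=-1$ shows that its augmentation consists of $W$, the restriction maps $W_n\to\widetilde D(f)$, and the cocone $W\to X_{02}$.

**Proposition 4.5.** *There is an equivalence $\mathrm{Desc}(D)\simeq\mathrm{Match}(P,Q)$ that preserves underlying simplicial objects and takes this descent datum to the matching $W$.*

*Proof.* We first show that restriction induces an equivalence $P\times_BQ\to s_*\widetilde D$. As $s$ is a Cartesian fibration, $(s_*\widetilde D)_n$ is the limit of $\widetilde D(f)$ over $f\in\Delta_{/[n]}$.

Let $N\subset\Delta^{n+2}$ be the union of the faces omitting $-\infty$ and $\infty$ respectively. Let $N(f)$ be the disjoint union of the simplices spanned by the intervals of $f$. The limits of $X$ over the simplices of $N$ and of $N(f)$ are $P_n\times_{B_n}Q_n$ and $\widetilde D(f)$. It thus suffices to show that $\operatorname{hocolim}_fN(f)\to N$ is a degreewise equivalence.

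Fix a simplex of $N$ with first vertex $a$ and last vertex $b$. The fiber over it is the classifying space of the category of maps $f$ with a chosen interval containing $a$ and $b$. Such a choice divides $[k]$ into an initial segment mapped to $[n]_{\le a}$ and a final segment mapped to $[n]_{\ge b}$. So we obtain the category of simplices of $[n]_{\le a}\star[n]_{\ge b}$. This linearly ordered set is nonempty because $(a,b)\ne(-\infty,\infty)$. The fiber is therefore contractible.

It remains to compare the conditions on a map $S\to P\times_BQ$. By pasting, the condition of Definition 4.1 need only be tested on the vertices $j:[0]\to[n]$. There it reads
$$S_n\simeq P_{[0,j]}\times_{P_{\{j\}}}S_{\{j\}}\times_{Q_{\{j\}}}Q_{[j,n]}.$$
The cases $j=n$ and $j=0$ say that $S$ is a matching. Conversely, a matching is Segal, being a right fibration over $P$. The general case then follows from $S_n\simeq S_{[0,j]}\times_{S_{\{j\}}}S_{[j,n]}$. ∎

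*Proof of Theorem 1.1(2).* By Proposition 4.3, Theorem 3.1 applies to $\mathrm{Span}(\mathcal C)$. Colimits are unique, and invertible spans have invertible legs. Hence a cocone $T\to L$ on the bar construction is a colimit exactly when $T$ is terminal and $|T|\simeq L$.

By Proposition 4.5, the equivalence of part (1) identifies $\mathrm{2Seg}^{\mathrm{comp}}_2$ with $\mathrm{Mor}_2$. The remark after Theorem 3.1 extends this to all degrees. Every composable pair of bimodules extends to an object of $\mathrm{Mor}_2$, which gives the formula for the tensor product. ∎

### 4.3 Necessity of the Hypothesis

**Lemma 4.6.** *Suppose that $D$ has a colimit $T\to L$. Then every descent datum $S$ has a universal colimit $|S|$ in $\mathcal C$. Moreover, $T$ is terminal in the wide subcategory $\mathrm{Desc}'(D)$ of morphisms $S\to S'$ with $S\simeq S'\times_{|S'|}|S|$.*

*Proof.* By Lemma 4.2 every $S$ has the form $\Phi(Z)$, which gives the first claim. Universality gives $\mathrm{Desc}'(D)_{/S}\simeq\mathcal C_{/|S|}$, so $|{-}|:\mathrm{Desc}'(D)\to\mathcal C$ is a right fibration. Now $\Phi:\mathcal C_{/L}\to\mathrm{Desc}'(D)$ is a map of right fibrations over $\mathcal C$. It is an equivalence on maximal subgroupoids, hence on fibers, and so it is an equivalence. ∎

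*Proof of Theorem 1.2.* Put $\mathcal V=\mathrm{Span}(\mathcal C)$. Condition (1) implies (2) and (3) by Proposition 4.3, since limits of algebras are computed in $\mathcal V\simeq\mathcal V^{\mathrm{op}}$.

For the converses, countable coproducts in $\mathcal C$ are van Kampen, so they are coproducts in $\mathcal V$ by Lemma 4.2. Embed $\mathcal V$ fully faithfully and monoidally in a presentably symmetric monoidal ∞-category $\mathcal V'$, preserving countable coproducts [HA, Sect. 4.8.1]. We first show that each of (2) and (3) gives $\mathcal V$ all countable colimits.

Assume (2), and take a parallel pair $Y\rightrightarrows Y'$ in $\mathcal V$. Its left Kan extension to $\Delta_{\le1}^{\mathrm{op}}$ has values $Y'$ and $N=Y\sqcup Y'$. Let $G$ be the finite monoid of endomorphisms of $[1]$ in $\Delta^{\mathrm{op}}$. Since $[0]$ is a retract of $[1]$, the functor $BG\to\Delta_{\le 1}^{\mathrm{op}}$ is cofinal. So the coequalizer in $\mathcal V'$ is
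$$\operatorname{colim}_{BG}N\simeq\mathbb 1\otimes_{\mathbb 1[G]}N,\qquad\text{where }\mathbb 1[G]=\textstyle\coprod_G\mathbb 1.$$
The bar construction on the right lies in $\mathcal V$. It has the same cocones in $\mathcal V$ as the given pair, so $\mathcal V$ has coequalizers.

Assume (3). Free algebras $\coprod_nY^{\otimes n}$ exist in $\mathcal V$, so the forgetful functor from algebras preserves pullbacks. For any cospan $D$ in $\mathcal V$, the cospan $D\sqcup D'$ with $D'=\coprod_{n\ne1}D^{\otimes n}$ thus has a limit $L$. As $\mathcal V$ is semiadditive, $\mathrm{Map}(-,L)$ is the product of the functors of cones on $D$ and on $D'$.

The resulting idempotents of $L$ satisfy $e+e'\simeq\mathrm{id}$. Spans are added by taking the coproduct of their tips, so $e$ is the span $L\leftarrow L_1\to L$ of a summand $L_1$ of $L$. The functor of cones on $D$ and $\mathrm{Map}(-,L_1)$ split the same idempotent, and are therefore equivalent. So $\mathcal V$ has pullbacks and, by self-duality, pushouts.

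In both cases $\mathcal V$ has countable colimits. By Lemma 4.6, $\mathcal C$ has universal countable colimits. We verify the remaining properties in turn.

*Countable limits.* Given objects $Y_a$, let $D$ be the wide pushout diagram of the spans $*\leftarrow Y_a=Y_a$. A descent datum is an object with maps to all $Y_a$, and $\mathrm{Desc}'(D)=\mathrm{Desc}(D)$. Its terminal object is $\prod_aY_a$.

*Dependent products.* Given $F\to E\to Y$, let $D$ be the pushout diagram of the spans $E=E\to Y$ and $E\leftarrow F=F$. A descent datum is an object $S\to Y$ with a map $S\times_YE\to F$ over $E$, and its colimit is $S$. Again $\mathrm{Desc}'(D)=\mathrm{Desc}(D)$. The terminal object is the dependent product of $F$ along $E\to Y$.

*Groupoids are effective.* Let $U$ be a groupoid object and put $U^{(k)}_n=U_{[k]\star[n]}$. Then $U^{(k)}$ is Cartesian over $U$ and has colimit $U_k$, and $k\mapsto U^{(k)}$ is a diagram in $\mathrm{Desc}'(U)$. Mapping it to the terminal object $T\to L$ gives a cocone $U\to L$ with $U^{(\bullet)}_0\simeq U\times_LT_0$. So $U^{(\bullet)}_0\to U$ is pulled back from $|U|$. By universality it is the pullback of $|U^{(\bullet)}_0|\simeq U_0$. In degree zero this says $U_1\simeq U_0\times_{|U|}U_0$.

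*Descent for groupoids.* Let $S\to U$ be Cartesian, so that $S$ is a groupoid too. The map $S_0\to U_0\times_{|U|}|S|$ pulls back along $S_0\to|S|$ to the equivalence $S_1\to U_1\times_{U_0}S_0$. This base change is conservative by universality. Hence $S$ is pulled back from $|U|$.

*Descent in general.* Let $\mathcal U$ be the presheaf $Y\mapsto(\mathcal C_{/Y})^\simeq$. A Cartesian transformation $S\to D$ of countable diagrams in $\mathcal C$ is a cocone $D\to\mathcal U$. Its components extend to a map $U_0=\coprod_iD_i\to\mathcal U$. The Čech nerve $U$ of this map is representable, since objects of equivalences exist in a locally Cartesian closed ∞-category: they classify maps with a left and a right inverse; compare [GK].

The colimit of $U$ in presheaves is the image $\mathcal U'\subset\mathcal U$ of $U_0$, and the cocone factors through $\mathcal U'$. By descent for groupoids, $\mathcal U'\to\mathcal U$ factors through the representable presheaf $|U|$. Hence the cocone factors through $\operatorname{colim}D$. This means that $S$ is pulled back from $\operatorname{colim}D$, so the colimit is van Kampen. ∎

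## 5 Morita Equivalences

In this section $\mathcal C$ is an ∞-topos. For a simplicial set $K$ put $X(K)=\lim_{\Delta^n\to K}X_n$. If $K$ is weakly contractible, then a join $A\star K\star A'$ is degreewise the homotopy colimit of the joins $A\star\Delta^k\star A'$ over the simplices of $K$. So a limit condition on joins that is natural in the factors holds for weakly contractible factors once it holds for simplices. We call this *reduction to simplices*.

Let $J^k$ be the nerve of the contractible groupoid on $k+1$ objects, and put $J=J^1$. Let $R=\Delta^2/\Delta^{\{0,2\}}$. Its vertices are the collapsed vertex $a$ and the middle vertex $b$, and its nondegenerate edges are $ab$ and $ba$.

### 5.1 Cauchy Completion

**Definition 5.1.** A map $X\to Z$ of 2-Segal objects is *fully faithful* if $X_n\simeq Z_n\times_{Z_0^{n+1}}X_0^{n+1}$ for all $n$. It is *dense* if, in addition, evaluation at $a$ is an effective epimorphism $Z(R)\times_{Z(b)}X_0\to Z_0$.

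Density says that every vertex of $Z$ is locally a retract of a vertex of $X$. For a fully faithful map we have $X(K)\simeq Z(K)\times_{Z_0^{K_0}}X_0^{K_0}$ for all $K$.

**Lemma 5.2.** *Let $Y$ be 2-Segal, and let $(K,v)$ be either $(R,a)$ or $J^k$ with any vertex. If $A$ and $A'$ are each empty or weakly contractible, then*
$$Y(A\star K\star A')\simeq Y(K)\times_{Y_0}Y(A\star v\star A').$$
*In particular, $Y(K^{\star(n+1)})\simeq Y_n\times_{Y_0^{n+1}}Y(K)^{n+1}$.*

*Proof.* We may work in spaces. For a weakly contractible $K$ with a map to $Y$, let $\phi(K)$ be the corresponding fiber of $Y(A\star K\star A')\to Y(K)$. Let $\Sigma K$ be obtained from $\Delta^0\star K\star\Delta^0$ by collapsing the edge between the cone points to a vertex $a$. The 2-Segal condition and reduction to simplices give $\phi(\Sigma K)\simeq\phi(a)$. This settles the case $R=\Sigma\Delta^0$.

For $K=J^k$, map $\Sigma K$ to $Y$ through the retraction $\Sigma K\to K$ sending $a$ to $v$. By two-out-of-three, $\phi$ inverts $\Sigma v\to\Sigma K$, $\Sigma v\to v$ and the middle inclusion $v\to\Sigma v$. It thus inverts both double composites in $v\to K\to\Sigma K\to K$. By two-out-of-six it inverts $v\to K$. ∎

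The completion has two steps. The first splits idempotents. Let $j:\Delta_{\mathrm{inj}}\to\Delta$ be the inclusion and put $\mathrm{Kar}\,X=j_*j^*X$. Let $\mathrm{Idem}$ be the nerve of the monoid $\{1,e\}$ with $e^2=e$. Comparing nondegenerate simplices gives $j_!j^*\Delta^n=\mathrm{Idem}^{\star(n+1)}$, so that
$$(\mathrm{Kar}\,X)_n=X(\mathrm{Idem}^{\star(n+1)}).$$
The unit $\kappa:X\to\mathrm{Kar}\,X$ is induced by $\mathrm{Idem}\to\Delta^0$.

**Lemma 5.3.** *If $X$ is 2-Segal, then $\mathrm{Kar}\,X$ is 2-Segal and $\kappa$ is dense.*

*Proof.* Let $K_0,\dots,K_n$ be simplices and let $i<l$. Restriction to the faces omitting $K_{i+1},\dots,K_{l-1}$ defines a map out of $X(K_0\star\dots\star K_n)$ and a map out of $X(K_i\star\dots\star K_l)$. Both are base changes of restriction from the interval $[\max K_i,\min K_l]$ to its long edge. So the first is a base change of the second. Moreover, Lemma 2.2 gives
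$$X_n\simeq X(K_0\star\dots\star K_n)\times_{\prod X(K_i)}X_0^{n+1}.$$
By reduction to simplices, $\mathrm{Kar}\,X$ is 2-Segal and $\kappa$ is fully faithful.

For density, use $\mathrm{Idem}^{\star3}\to\mathrm{Idem}\star\Delta^0\star\mathrm{Idem}\to\mathrm{Idem}$, where the second functor sends all nonidentity arrows to $e$. It assigns to each vertex $x$ of $\mathrm{Kar}\,X$ a 2-simplex with long edge $s_0x$ whose middle vertex comes from $X$. ∎

The second step uses the formula of Rezk [Re, Sect. 14]; see also [HK] for Rezk completeness of decomposition spaces. For a 2-Segal object $Y$ put
$$(GY)_k=Y(J^k),\qquad \rho Y=\operatorname{colim}_{[k]\in\Delta^{\mathrm{op}}}Y^{J^k}.$$
Thus $(\rho Y)_0=|GY|$. Call $Y\to Y'$ a *weak equivalence* if it is fully faithful and $Y_0\to|GY'|$ is an effective epimorphism.

**Lemma 5.4.** *The object $\rho Y$ is 2-Segal, and $Y\to\rho Y$ is fully faithful and an effective epimorphism on vertices. The functor $\rho$ inverts weak equivalences, and the unit $\rho Y\to\rho\rho Y$ is an equivalence.*

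*Proof.* Since $(J^k)^{\star(n+1)}=J^k\times\Delta^n$, Lemma 5.2 says that each evaluation $Y^{J^k}\to Y$ is fully faithful. So $Y$ inverts the inclusion
$$(v\times J^l)\cup(J^k\times J^l_0)\to J^k\times J^l.$$
The inclusion $J^k\vee J^l\to J^{k+l}$ is a retract of this one, obtained by collapsing all but one copy of $J^k$. Hence $GY$ is a groupoid object.

The map $(Y^{J^\bullet})_n\to(GY)^{n+1}$ is Cartesian. By descent, $Y_n$ is the base change of $(\rho Y)_n$ along the effective epimorphism $Y_0^{n+1}\to|GY|^{n+1}$. The 2-Segal condition can be checked after this base change, which proves the first assertion.

If $Y\to Y'$ is a weak equivalence, then $GY$ is the Čech nerve of $Y_0\to|GY'|$, and so $|GY|\simeq|GY'|$. The map $\rho Y\to\rho Y'$ becomes the identity of $Y$ after base change to the powers of $Y_0$. It is therefore an equivalence.

Finally, $|G(Y^J)|\to(\rho Y)(J)$ is an equivalence, because both sides become $Y(J)$ after base change along $Y_0^2\to|GY|^2$. The evaluation $Y^J\to Y$ is fully faithful and has a section, so it is a weak equivalence. Hence $(\rho Y)(J)\simeq(\rho Y)_0$, and the groupoid $G\rho Y$ is constant. The fully faithful map $\rho Y\to\rho\rho Y$ is thus an equivalence on vertices. ∎

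We define the *Cauchy completion* of $X$ as $\widehat X=\rho\,\mathrm{Kar}\,X$. We call $X$ *Cauchy complete* if the unit $X\to\widehat X$ is an equivalence.

**Proposition 5.5.** *Cauchy completion is a localization of the ∞-category of 2-Segal objects. Its unit is dense, and it inverts dense maps.*

*Proof.* The unit is dense by Lemmas 5.3 and 5.4. Let $X\to Z$ be dense. Then $\mathrm{Kar}\,X\to\mathrm{Kar}\,Z$ is fully faithful, and we claim that it is a weak equivalence.

By adjunction, $(G\,\mathrm{Kar}\,Z)_k$ is the object of semisimplicial maps $J^k\to Z$. Let $x$ be a generalized element of $(\mathrm{Kar}\,Z)_0$, that is, a map from the terminal semisimplicial object to $Z$. After passing to an effective cover, its vertex is the value at $a$ of a map $R\to Z$ whose value at $b$ lifts to $X_0$.

By Lemma 5.2, $x$ then lifts to the semisimplicial object $[n]\mapsto Z(R^{\star(n+1)})$. Evaluating on the simplices $c_0\star\dots\star c_n$ with $c_i\in\{a,b\}$ gives a semisimplicial map $J\to Z$. This is an arrow of $G\,\mathrm{Kar}\,Z$ from $x$ to an element of $(\mathrm{Kar}\,X)_0$. The claim follows, and so $\widehat X\simeq\widehat Z$.

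By [HTT, Prop. 5.2.7.4], it remains to show that $\widehat X$ is Cauchy complete. For $c\in\{0,1\}^{n+1}$, consider the functor $\mathrm{Idem}^{\star(n+1)}\to\mathrm{Idem}$ that sends the $i$-th idempotent to the identity if $c_i=0$, and all other nonidentity arrows to $e$. These functors assign to each $x\in(\mathrm{Kar}\,X)_0$ a semisimplicial map $J\to\mathrm{Kar}\,X$. It joins $(\mathrm{Kar}\,\kappa_X)(x)$ to $\kappa_{\mathrm{Kar}X}(x)$.

Consequently, the effective epimorphism $(\mathrm{Kar}\,X)_0\to|G\,\mathrm{Kar}\,\widehat X|$ provided by the claim factors through the canonical map from $\widehat X_0$. So $\widehat X\to\mathrm{Kar}\,\widehat X$ is a weak equivalence. Lemma 5.4 now gives $\widehat X\simeq\rho\widehat X\simeq\rho\,\mathrm{Kar}\,\widehat X$. ∎

### 5.2 Invertible Bimodules

Let $Z$ be a 2-Segal object over $J$, with restrictions $Z^0$ and $Z^1$ to the two objects. The formula $Z^{\mathrm{tot}}_n=\coprod_{\sigma\in J_n}Z_\sigma$ defines a 2-Segal object, and both maps $Z^i\to Z^{\mathrm{tot}}$ are fully faithful.

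**Proposition 5.6.** *The restrictions of $Z$ along all maps $[2]\to J$ are composite if and only if both maps $Z^i\to Z^{\mathrm{tot}}$ are dense.*

*Proof.* If the restrictions are composite, then $Z_{010}\to Z_{00}$ and $Z_{101}\to Z_{11}$ are effective epimorphisms. Pulling back to degenerate edges gives density.

Conversely, fix a 2-simplex $\alpha\beta\gamma$ of $J$ and define $B,P,Q,W$ by (2.1). Every matching lies over the constant simplicial object $Z_\alpha$. Let $U\to Z_\alpha$ be an effective epimorphism. For a matching $S$, the space $\mathrm{Map}(S,W)$ is the limit of the mapping spaces obtained by base change to the Čech nerve of $U$. Invertibility of $|W|\to Z_{\alpha\gamma}$ can also be checked over $U$.

By density, it therefore suffices to work over an object $U\to Z_\alpha$ equipped with a family of maps $R\to Z^{\mathrm{tot}}$ in which $a$ is the given vertex and $b$ lies over $\beta$. We suppress this base change of $P$ and $W$ from the notation.

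By Lemma 5.2, we may regard $P_n$ and $W_n$ as the objects of extensions of the chosen map to $R\star\Delta^n$ and $R\star\Delta^n\star\Delta^0$, with the prescribed images in $J$. Write $(\mathrm{Dec}\,S)_n=S_{[0]\star[n]}$. Restriction from $R$ to the edge $ab$ gives compatible simplicial sections $h:P\to\mathrm{Dec}\,P$ and $h:W\to\mathrm{Dec}\,W$ of $d_0$.

We first compute $|W|$. The first-vertex map $\mathrm{Dec}\,W\to W_0$ is an equivalence on realizations. Its composite with $h$ factors through restriction to $R\star\Delta^0$, that is, through $Z_{\alpha\gamma}$. So the identity of $|W|$ factors as
$$|W|\to Z_{\alpha\gamma}\to W_0\to|W|.$$
The middle map is a section of the augmentation. Hence $|W|\simeq Z_{\alpha\gamma}$.

Now let $S$ be a matching. Since $S\to P$ is a right fibration, $\mathrm{Dec}\,S\simeq\mathrm{Dec}\,P\times_PS$. So $h$ lifts uniquely to a section $S\to\mathrm{Dec}\,S$. This gives a map $S\to W'=P\times_{\mathrm{Dec}B}\mathrm{Dec}\,Q$, natural in $S$. The 2-Segal condition yields
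$$Z_{\beta\alpha\beta^{n+1}\gamma}\simeq Z_{\beta\alpha\beta^{n+1}}\times_{B_{n+1}}Q_{n+1}.$$
The map $P_n\to B_{n+1}$ factors through $Z_{\beta\alpha\beta^{n+1}}$, by restriction from $R$ to the edge $ba$. So $W'_n$ maps to the left-hand side, and forgetting the first vertex gives $W'\to W$ over $P\times_BQ$.

We obtain morphisms $c_S:S\to W$ in $\mathrm{Match}(P,Q)$, natural in $S$. For $S=W$ this morphism is restriction from $R\star\Delta^n\star\Delta^0$ to $a\star\Delta^n\star\Delta^0$, which is the identity. By naturality, the identity of $\mathrm{Map}(S,W)$ is homotopic to the constant map at $c_S$. Thus $W$ is terminal. ∎

*Proof of Theorem 1.3.* The invertible bimodules are the homotopy equivalences of the Segal space $\mathrm{Mor}_\bullet(\mathrm{Span}(\mathcal C))^\simeq$. By [Re, Thm. 6.2], they form the space of maps from $J$ into this Segal space.

The category $\Delta_{/J}$ is the colimit of the categories $\Delta_{/[n]}$ over the simplices of $J$. By Theorem 1.1 and Proposition 5.6, the space of invertible $(X,Y)$-bimodules is therefore the space of 2-Segal objects $Z$ over $J$ with $Z^0=X$ and $Z^1=Y$, both dense in $Z^{\mathrm{tot}}$.

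By Proposition 5.5, such a $Z$ gives dense maps $X\to N\leftarrow Y$, where $N$ is the Cauchy completion of $Z^{\mathrm{tot}}$. Conversely, a pair of dense maps to a Cauchy complete $N$ defines
$$Z_\sigma=N_n\times_{N_0^{n+1}}\textstyle\prod_i(Z^{\sigma(i)})_0 .$$
In both cases $Z^{\mathrm{tot}}\to N$ is dense. A dense map to a Cauchy complete object exhibits its target as the Cauchy completion, so the two constructions are mutually inverse. For the same reason, the space of such pairs $X\to N\leftarrow Y$ is the space of equivalences $\widehat X\simeq\widehat Y$. ∎

**Example 5.7.** The Čech nerve of an effective epimorphism $U\to Y$ has the constant object $Y$ as its Cauchy completion. Its invertible bimodules therefore form the space $\mathrm{Aut}(Y)$. For $BH\to BG$, this determines the Picard space of the Hecke algebra in spans of a pair of groups $H\subset G$.

## A Auxiliary Statements

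### A.1 Proof of Proposition 3.2

We use a variant of the criterion of Walde [Wa2, Lem. 3.1.1]. For $\tau:[d]\to K$, let $\Theta^\tau$ be the subcategory of the strict fiber of $\mathcal L$ over $\tau$ whose morphisms satisfy $v(i-1)=i'-1$ and $v(i)=i'$. In $\Theta^\tau$ there is a natural zigzag
$$(\sigma,f,i)\leftarrow(\sigma,f|\{i-1,i\},1)\to(\tau,(0,d),1),$$
with arrows of types (E1) and (E2). So $\Theta^\tau$ is weakly contractible, and a functor inverting (E1) and (E2) inverts all its morphisms.

We claim that the inclusion $\Theta^\tau\to\mathcal L_{/\tau}$ into the comma category has a left adjoint. An object of $\mathcal L_{/\tau}$ is a triple $y=(\sigma,f,i)$ with a map $g:[d]\to[f(i-1),f(i)]$ satisfying $\sigma g=\tau$.

Let $[n']$ be the concatenation of $[0,g(0)]$, $[d]$ and $[g(d),n]$, glued at endpoints. Let $u:[n']\to[n]$ be $g$ on the middle block and the inclusion on the other two. Define $f':[k+2]\to[n']$ by listing $f(0),\dots,f(i-1)$ in the first block, then the two endpoints of the middle block, and then $f(i),\dots,f(k)$ in the last block. Let $v:[k]\to[k+2]$ omit $i$ and $i+1$. Then $(u,v)$ is a morphism over $g$ from $y$ to $y'=(\sigma u,f',i+1)\in\Theta^\tau$.

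Let $(u'',v''):y\to(\sigma'',f'',i'')$ be any morphism over $g$ with target in $\Theta^\tau$. A factorization through $y'$ by a morphism $(\bar u,\bar v)$ of $\Theta^\tau$ is forced:

- The map $\bar u$ identifies $[f''(i''-1),f''(i'')]$ with the middle block. By monotonicity it sends the remaining vertices to the outer blocks, where it agrees with $u''$.
- The map $\bar v$ satisfies $\bar vv=v''$ and sends $i,i+1$ to $i''-1,i''$.

These formulas do define monotone maps with $f'=\bar uf''\bar v$. This proves the claim, and so the inclusion is cofinal.

If $F$ inverts (E1) and (E2), the left Kan extension $\mathcal L_!F$ therefore exists, and $F\to\mathcal L^*\mathcal L_!F$ is an equivalence. The functor $\mathcal L^*$ is conservative because $\mathcal L$ is surjective on objects. The proposition follows. ∎

### A.2 Existence of Terminal Objects

The following is a dual form of the small object argument.

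**Lemma A.1.** *Let $\mathcal K$ have countable limits. Suppose that $H:\mathcal K\to\mathrm{Fun}([1],\mathcal D)$ has a right adjoint $H_*$ and sends limits of towers to pointwise limits. Then the full subcategory of objects $w$ with $Hw$ invertible has a terminal object.*

*Proof.* For an arrow $\theta$ of $\mathcal D$, let $c\theta\to\theta$ be the canonical map from the identity of its source. It induces an equivalence on spaces of maps out of invertible arrows. Let $k_0$ be terminal in $\mathcal K$ and put
$$k_{n+1}=k_n\times_{H_*Hk_n}H_*cHk_n,\qquad k=\lim_nk_n .$$
If $Hw$ is invertible, then $\mathrm{Map}(w,k_{n+1})\simeq\mathrm{Map}(w,k_n)$ for all $n$. So $\mathrm{Map}(w,k)$ is contractible.

By adjunction, each map $Hk_{n+1}\to Hk_n$ factors through the invertible arrow $cHk_n$. Hence $Hk\simeq\lim_nHk_n\simeq\lim_ncHk_n$ is invertible, and $k$ is the required terminal object. ∎
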